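\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\sht}{sht}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Failure of semicontinuity for minimal log discrepancies]{Failure of semicontinuity for minimal log discrepancies in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

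\begin{abstract}
We show that Ambro's lower semicontinuity conjecture for minimal log discrepancies is false in every characteristic $p>0$. Counterexamples with terminal $\QQ$-factorial singularities and no boundary exist in every dimension $n$ with $(n-1)(n-2)>2p$, so already in dimension four when $p=2$. They are quotients of affine space by a group scheme which degenerates from $\mu_p$ to $\alpha_p$, and we compute their minimal log discrepancies. The conjecture also fails in mixed characteristic, for instance on the symmetric square of $\bA^3_{\ZZ}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a normal variety over $k$ such that $K_X$ is $\QQ$-Cartier. The minimal log discrepancy assigns a number to each closed point of $X$, with smaller values indicating worse singularities. This paper is about whether that number can increase under specialization.

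We first fix terminology. A \emph{divisor over $X$} is a prime divisor $F$ on a normal variety $X'$ with a proper birational morphism $X'\to X$. Its \emph{center} is its image in $X$, and its \emph{log discrepancy} is $a(F)=a_X(F):=1+\ord_F K_{X'/X}$. The variety $X$ is \emph{terminal} if $a(F)>1$ for every exceptional $F$. For a point $\xi\in X$, not necessarily closed, we put
\[
\mld_\xi(X):=\inf\{a(F)\mid \text{the center of $F$ is }\overline{\{\xi\}}\}.
\]
The following is the case without boundary of the \emph{LSC conjecture}.

\begin{conj}[Ambro \cite{Amb99}]\label{conj:lsc}
The function $x\mapsto\mld_x(X)$ is lower semicontinuous on the closed points of $X$.
\end{conj}

Ambro also gave a form for arbitrary points, equivalent in characteristic zero: if $\xi$ is a specialization of $\eta$, then
\begin{equation}\label{eq:ambro}
\mld_\xi(X)\le\mld_\eta(X)+\codim\bigl(\overline{\{\xi\}},\overline{\{\eta\}}\bigr).
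\end{equation}
Shokurov \cite{Sho04} showed that the LSC conjecture and the ascending chain condition for minimal log discrepancies together imply termination of flips. In characteristic zero, the conjecture was proved for threefolds and toric varieties \cite{Amb99}, smooth varieties \cite{EMY03}, local complete intersections \cite{EM04}, quotient singularities \cite{Nak16} and hyperquotient singularities \cite{NS26}. Landi \cite{Lan26} has recently announced a proof of the general case. A variant that compares different fibers of a family is false when the special fiber is not log terminal \cite{NS24}, but this does not affect Conjecture \ref{conj:lsc}. In positive characteristic, Shibata \cite{Shi19} obtained a positive result on smooth varieties. We will see that the conjecture fails for singular ones.

Our examples have the form
\[
X=\Spec\{f\in P\mid\delta f=0\},
\]
where $P$ is a polynomial ring over $k$, one variable is called $s$, and $\delta$ is a derivation of $P$ with $\delta s=0$ and $\delta^p=s^{p-1}\delta$. Such a derivation defines an action of a Tate--Oort group scheme \cite{TO70,Rei19} over the $s$-line, whose fiber is $\mu_p$ for $s\ne0$ and $\alpha_p$ for $s=0$. The quotient map $\Spec P\to X$ is a homeomorphism, and we use it to identify points. We write $o$ for the origin.

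The first series of examples is linear. Let $V=(d_1,\dots,d_l)$ be a sequence of integers with $1\le d_\lambda\le p$, and put $d=\sum d_\lambda$. Take variables $s$ and $x_{\lambda,i}$ for $0\le i<d_\lambda$, and set
\begin{equation}\label{eq:linear}
\delta x_{\lambda,i}=is\,x_{\lambda,i}+x_{\lambda,i+1}\qquad(x_{\lambda,d_\lambda}:=0).
\end{equation}
We call the quotient $X_V$. The zero locus of $\delta$ is the $(l+1)$-dimensional linear space $\Sigma=\{x_{\lambda,i}=0\text{ for all }i\ge1\}$. Following \cite{Yas14,Yas19}, we put
\[
D_V:=\sum_{\lambda}\sum_{i=1}^{d_\lambda-1}i,\qquad
\sht_V(j):=\sum_{\lambda}\sum_{i=1}^{d_\lambda-1}\Bigl\lfloor\frac{ij}{p}\Bigr\rfloor ,
\]
and we define the integer
\[
m_V:=d-l-\max_{1\le j\le p-1}\{j-\sht_V(j)\}.
\]
These numbers arose in the study of wild cyclic quotients.

\begin{thm}[{Yasuda \cite[Theorems 1.2 and 1.3]{Yas19}}]\label{thm:yasuda}
Suppose that $D_V\ge p$, and let $\ZZ/p$ act linearly on $\bA^d$ with Jordan blocks of sizes $d_1,\dots,d_l$. Then $m_V$ is the least log discrepancy of a divisor centered in the singular locus of the quotient, and
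\begin{equation}\label{eq:yasuda}
\frac{2D_V}{p}-1\le m_V\le D_V-p+1.
\end{equation}
\end{thm}

Of this theorem we use only the elementary inequalities (\ref{eq:yasuda}), whose proof is recalled in Lemma \ref{lem:yasuda}. Our first main result shows that the wild invariant $m_V$ appears on $X_V$ at $s=0$, while a tame invariant, the age $D_V/p$, appears nearby.

\begin{thm}\label{thm:linear}
Suppose that $D_V\ge p$. Then $X_V$ is a normal $\QQ$-factorial variety of dimension $d+1$, smooth outside $\Sigma$. For a closed point $x\in\Sigma$,
\[
\mld_x(X_V)=\begin{cases}l+1+D_V/p&(s(x)\ne0)\\ l+1+m_V&(s(x)=0).\end{cases}
\]
If $D_V>p$, then $X_V$ is terminal and the second value exceeds the first by at least $D_V/p-1>0$.
\end{thm}

The second series is quadratic and gives smaller dimensions for $p=2,3$. Take variables $s,y_1,\dots,y_r$ and set
\begin{equation}\label{eq:quadratic}
\delta y_i=y_i(s-y_i).
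\end{equation}
We call the quotient $Q_r$. Here the zero locus $\Sigma$ of $\delta$ is the union of the $2^r$ lines through $o$ given by $y_i\in\{0,s\}$. Let $C$ be the line $y_1=\dots=y_r=0$.

\begin{thm}\label{thm:quadratic}
Suppose that $r\ge p$. Then $Q_r$ is a normal $\QQ$-factorial variety of dimension $r+1$, smooth outside $\Sigma$. For a closed point $x\in C$,
\[
\mld_x(Q_r)=\begin{cases}1+r/p&(x\ne o)\\ 2r/p&(x=o).\end{cases}
\]
If $r>p$, then $Q_r$ is terminal and the second value exceeds the first.
\end{thm}

Together the two theorems disprove the conjecture.

\begin{cor}\label{cor:main}
Let $n\ge3$ be an integer with $(n-1)(n-2)>2p$. Then there is an $n$-dimensional $\QQ$-factorial terminal variety over $k$ whose minimal log discrepancy function is not lower semicontinuous.
\end{cor}

For example, in characteristic two the fourfold $Q_3$ has minimal log discrepancy $5/2$ along $C\setminus\{o\}$ and $3$ at $o$. In characteristic five, the fivefold $X_{(4)}$ has the values $16/5$ and $4$. As the dimension grows, the jump becomes arbitrarily large. The same phenomenon occurs in mixed characteristic, where we use the form (\ref{eq:ambro}) of the conjecture.

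\begin{thm}\label{thm:mixed}
Let $\zeta$ be a primitive $p$-th root of unity and let $r>p$. Let $X$ be the quotient of $\Spec\ZZ[\zeta][x_1,y_1,\dots,x_r,y_r]$ by the automorphism $g$ of order $p$ with $g(x_i)=x_i+y_i$ and $g(y_i)=\zeta y_i$. Let $\eta$ be the generic point of the image of $\{y_1=\dots=y_r=0\}$, and $\xi$ the generic point of the fiber of $\overline{\{\eta\}}$ in characteristic $p$. Then $X$ is terminal and
\[
\mld_\eta(X)=\frac rp,\qquad\mld_\xi(X)=r-p+2>\mld_\eta(X)+1.
\]
\end{thm}

For $p=2$, this scheme is the symmetric square of $\bA^r_\ZZ$. The proof shows the mechanism clearly. The scheme $X$ has a resolution with a single exceptional divisor. This divisor has positive discrepancy, and it has multiplicity $p$ along its whole special fiber. So the failure of semicontinuity does not come from any lack of resolutions.

Closely related quotients have been studied for other purposes. Totaro \cite{Tot19,Tot24} used $\ZZ/p$-quotients in positive and mixed characteristic to construct terminal singularities that are not Cohen--Macaulay. Posva \cite{Pos25} did the same with the derivation $\sum y_i^2\partial/\partial y_i$, which up to sign is (\ref{eq:quadratic}) at $s=0$, and he also constructed families of quotients with non-$S_2$ special fiber. At $s=0$, the derivation (\ref{eq:linear}) gives the linear $\alpha_p$-actions of Tonini and Yasuda \cite{TY18}. Their quotients were analyzed by Posva and Yasuda \cite{PY26}, who with R\"osler showed that the stringy invariants agree with those for $\ZZ/p$. What we need is a lower bound for log discrepancies on the total space of the family, and we prove it directly.

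Section \ref{sec:derivations} gives an estimate for log discrepancies of a quotient by a derivation (Proposition \ref{prop:estimate}). We apply it to the two series in Section \ref{sec:proofs}. The proof of Theorem \ref{thm:mixed}, in Section \ref{sec:mixed}, is independent of the rest.

\section{Quotients by derivations}\label{sec:derivations}

The goal of this section is Proposition \ref{prop:estimate}, which bounds the log discrepancy of any divisor over a quotient in terms of values of rational functions. It is an explicit version of the canonical divisor formula of Rudakov and Shafarevich \cite{RS76}; for its use in computing discrepancies, compare \cite[Section 2]{Pos25}.

Let $K$ be a function field of transcendence degree $n$ over $k$, and $\omega$ a nonzero element of $\Omega^n_{K/k}$. Let $\delta$ be a nonzero $k$-derivation of $K$ with $\delta^p\in K\delta$. Its kernel $L$ is a subfield containing $K^p$, and $[K:L]=p$. A \emph{frame} is a tuple $(y;f_1,\dots,f_{n-1})$ with $y\in K$ and $f_i\in L$ such that
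\[
dy\wedge df_1\wedge\dots\wedge df_{n-1}=J\omega\quad\text{with }J\ne0.
\]
We call $J$ the \emph{Jacobian} of the frame. Since $\delta\ne0$ kills the $f_i$, we have $\delta y\neq0$.

For a divisor $F$ with function field of the ambient variety equal to $L$, we write $v$ for the unique extension of $\ord_F$ to $K$. Thus
\[
v(L^\times)=\ZZ,\qquad v(K^\times)\subset\tfrac1p\ZZ .
\]
If $L=k(t_1,\dots,t_n)$, every primitive vector in $\ZZ^n$ determines a toric divisor $F$, for which the vector is $(v(t_1),\dots,v(t_n))$. We call such an $F$ \emph{monomial} in $t_1,\dots,t_n$. The form $\dlog t_1\wedge\dots\wedge\dlog t_n$ has a pole of order exactly one along it.

\begin{prop}\label{prop:estimate}
Suppose that $K$ is the fraction field of a polynomial ring $P$ in $n$ variables and that $\omega$ is the wedge product of their differentials. Suppose that $\delta(P)\subset P$ and that the zero locus $\Sigma$ of $\delta$ has codimension at least two. Then $X:=\Spec(P\cap L)$ is a normal $\QQ$-factorial variety, smooth outside $\Sigma$. For every divisor $F$ over $X$ and every frame,
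\begin{equation}\label{eq:estimate}
a(F)\ge p\,v(y)-(p-1)v(\delta y)+\sum_{i=1}^{n-1}v(f_i)-v(J).
\end{equation}
Equality holds if $L=k(y^p,f_1,\dots,f_{n-1})$ and $F$ is monomial in these generators.
\end{prop}

The proof needs two lemmas. The first is the usual Taylor expansion, which will be our source of frames.

\begin{lem}\label{lem:taylor}
Let $y\in K$ with $\delta y\ne0$ and put $\partial:=\delta/\delta y$. For $f\in K$, the element
\[
f^\natural:=\sum_{r=0}^{p-1}\frac{(-y)^r}{r!}\,\partial^rf
\]
lies in $L$. Let $B\subset K$ be a $k$-subalgebra that contains $y$ and is stable under $\partial$. Then $B=\bigoplus_{r=0}^{p-1}(B\cap L)y^r$, and for $f\in B$ we have
\[
f^\natural\equiv f\pmod{yB},\qquad df^\natural\equiv df-(\partial f)\,dy\pmod{y\,\Omega_{B/k}}.
\]
\end{lem}

\begin{proof}
By Hochschild's formula, $\partial^p\in K\partial$. Since $\partial y=1$ and $\partial^py=0$, we get $\partial^p=0$. The sum for $\partial f^\natural$ therefore telescopes to zero. The congruences are immediate. If $f\in B$ and $\partial^{r+1}f=0$ with $r<p$, then $\partial^rf\in B\cap L$ and $f-y^r\partial^rf/r!$ is killed by $\partial^r$. Induction on $r$ gives the decomposition of $B$, which is direct because $y$ has degree $p$ over $L$.
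\end{proof}

A frame is a $p$-basis of $K$, so $L=K^p(f_1,\dots,f_{n-1})=L^p(y^p,f_1,\dots,f_{n-1})$. Hence $y^p,f_1,\dots,f_{n-1}$ is a $p$-basis of $L$. Taking differentials in $L$, we obtain a nonzero element
\begin{equation}\label{eq:theta}
\Theta:=J^{-1}(\delta y)^{1-p}\,d(y^p)\wedge df_1\wedge\dots\wedge df_{n-1}\in K\otimes_L\Omega^n_{L/k}.
\end{equation}

\begin{lem}\label{lem:theta}
The form $\Theta$ depends on $\delta$ and $\omega$, but not on the frame.
\end{lem}

\begin{proof}
If $(y;f)$ and $(y';f')$ are frames, then so is $(y;f')$. We may thus change the two parts separately.

Fix $y$ and write $df'_j=\sum_ic_{ji}\,df_i+c_j\,d(y^p)$ in $\Omega_{L/k}$. The last term vanishes in $\Omega_{K/k}$. So passing from $f$ to $f'$ multiplies both $J$ and the wedge product in (\ref{eq:theta}) by $\det(c_{ji})$.

Now fix $f$ and write $y'=\sum_{r<p}c_ry^r$ with $c_r\in L$. Put $h:=\delta y'/\delta y=\sum rc_ry^{r-1}$. In $\Omega_{K/k}$, the $dc_r$ lie in the span of the $df_i$, so $J$ is multiplied by $h$. In $\Omega_{L/k}$, we have $d(y'^p)=h^p\,d(y^p)$. Hence $\Theta$ is multiplied by $h^{-1}h^{1-p}h^p=1$.
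\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
The ring $P\cap L$ is normal and lies between $P^p$ and $P$, and its fraction field is $L$. So $\pi\colon\Spec P\to X$ is a finite homeomorphism. Every prime divisor of $X$ is the support of the divisor of $g^p$ for some $g\in P$, so $X$ is $\QQ$-factorial.

Let $q\notin\Sigma$ be a closed point and $B$ the local ring of $P$ at $q$. Choose affine coordinates $y,g_1,\dots,g_{n-1}$ centered at $q$ such that $\delta y$ is a unit of $B$. By Lemma \ref{lem:taylor}, the elements $y,g_i^\natural$ are regular parameters of $B$ and form a frame whose Jacobian is a unit. The ring $B$ is free of rank $p$ over $B\cap L=\cO_{X,q}$, and $B/(y^p,g_1^\natural,\dots,g_{n-1}^\natural)$ has length $p$. Hence $y^p$ and the $g_i^\natural$ generate the maximal ideal of $\cO_{X,q}$. This shows that $X$ is smooth at $q$ and, by Lemma \ref{lem:theta}, that $\Theta$ generates $\pi^*\omega_X$ there.

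The power $\Theta^{\otimes p}$ is defined over $L$. Since $\Sigma$ has codimension at least two, it generates $\cO_X(pK_X)$. Therefore
\begin{equation}\label{eq:order}
a(F)=1+\ord_F\Theta
\end{equation}
for every divisor $F$ over $X$, where coefficients in $K$ are measured by $v$. For any frame we have
\[
\Theta=\frac{y^pf_1\cdots f_{n-1}}{J(\delta y)^{p-1}}\;\dlog(y^p)\wedge\dlog f_1\wedge\dots\wedge\dlog f_{n-1}.
\]
A wedge product of logarithmic differentials has at most a simple pole along $F$. This gives (\ref{eq:estimate}), with equality in the monomial case.
\end{proof}

We record the case of a diagonal derivation, which will be used several times.

\begin{cor}\label{cor:diagonal}
In Proposition \ref{prop:estimate}, suppose that $K=k(s,z_1,\dots,z_{n-1})$, that $\delta s=0$, and that $\delta z_i=c_isz_i$ with $c_i\in\ZZ$ and $c_1=1$. Write
\[
\omega=G\,ds\wedge\dlog z_1\wedge\dots\wedge\dlog z_{n-1}.
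\]
Then for every $c\in k$ and every divisor $F$ over $X$,
\[
a(F)\ge v(G)+v(s-c)-(p-1)v(s).
\]
Equality holds if $F$ is monomial in $z_1^p$, $s-c$ and the $z_i/z_1^{c_i}$ with $i\ge2$.
\end{cor}

\begin{proof}
Use the frame with $y=z_1$ whose remaining members are $s-c$ and $f_i=z_i/z_1^{c_i}$ for $i\ge 2$. It has $\delta y=sy$ and $J=\pm yf_2\cdots f_{n-1}/G$.
\end{proof}

The last lemma lets us check terminality at closed points.

\begin{lem}\label{lem:terminal}
Let $X$ be a normal variety with $K_X$ $\QQ$-Cartier, smooth outside a closed set $\Sigma$. If $\mld_x(X)>1+\dim\Sigma$ for all closed points $x\in\Sigma$, then $X$ is terminal.
\end{lem}

\begin{proof}
An exceptional divisor whose center is not in $\Sigma$ has log discrepancy at least two. Let $F\subset X'$ have center $Z\subset\Sigma$, of dimension $t$. If $t=0$, then $a(F)>1$ by assumption. Otherwise, shrink $X'$ around the generic point of $F$ so that $X'$ and $F$ are smooth, $K_{X'/X}$ is supported on $F$, and the nonempty fibers of $F\to Z$ have pure codimension $t$. Take a reduced component of such a fiber, over a closed point $x$, and blow it up at its generic point. The resulting divisor has center $x$ and log discrepancy $(t+1)+(a(F)-1)$. Hence $a(F)\ge\mld_x(X)-t>1$.
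\end{proof}

\section{Proof of Theorems \ref{thm:linear} and \ref{thm:quadratic}}\label{sec:proofs}

We begin with the linear series. The value at $s\ne0$ is a toric computation. At $s=0$ we bound the log discrepancy of every divisor by choosing a frame adapted to it, and then we exhibit divisors that attain the bound.

Let $X=X_V$ with $D_V\ge p$, and order the blocks so that $d_1\ge2$. Put
\[
z_{\lambda,i}:=\sum_{r=0}^{d_\lambda-1-i}\frac{(-1)^r}{r!\,s^r}\,x_{\lambda,i+r}.
\]
A direct computation gives $\delta z_{\lambda,i}=is\,z_{\lambda,i}$. The change from the $x_{\lambda,i}$ to the $z_{\lambda,i}$ is unitriangular over $k[s^{\pm1}]$. It follows that $\delta^p=s^{p-1}\delta$. Since $D_V\ge2$, the codimension $d-l$ of $\Sigma$ is at least two. So Proposition \ref{prop:estimate} applies, and so does Corollary \ref{cor:diagonal}, with $z_1=z_{1,1}$ and $G=\pm\prod z_{\lambda,i}$. For every $c\in k$ it gives
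\begin{equation}\label{eq:toric}
a(F)\ge\sum_{\lambda,i}v(z_{\lambda,i})+v(s-c)-(p-1)v(s).
\end{equation}
Translations in the variables $x_{\lambda,0}$ commute with $\delta$. We therefore only need to consider the points of $\Sigma$ at which all $x_{\lambda,0}$ vanish.

\begin{lem}[\cite{Yas19}]\label{lem:yasuda}
The inequalities (\ref{eq:yasuda}) hold.
\end{lem}

\begin{proof}
The integer $m_V$ is the minimum of $\sum_\lambda\sum_{i=1}^{d_\lambda-1}\lceil ij/p\rceil-j$ over $1\le j\le p-1$. Taking $j=p-1$ gives the upper bound. Within one block, the differences $\lceil ij/p\rceil-ij/p$ are distinct positive multiples of $1/p$. The expression is therefore at least $(j+1)D_V/p-j$, and this is at least $2D_V/p-1$.
\end{proof}

\begin{lem}\label{lem:general}
If $x\in\Sigma$ is a closed point with $s(x)=c\ne0$, then $\mld_x(X)=l+1+D_V/p$.
\end{lem}

\begin{proof}
Let $F$ have center $x$. Then $v(s)=0$, while $s-c$ and all $z_{\lambda,i}$ have positive value. The functions $s-c$ and $z_{\lambda,0}$ lie in $L$, so their values are at least one. For $i\ge1$ we have $z_{\lambda,i}/z_{1,1}^i\in L$, and hence $v(z_{\lambda,i})\equiv i\,v(z_{1,1})\pmod\ZZ$. Within one block, these values are either all positive integers or distinct positive multiples of $1/p$. In both cases their sum is at least $\sum_{i=1}^{d_\lambda-1}i/p$. By (\ref{eq:toric}), $a(F)\ge l+1+D_V/p$.

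Equality holds for the monomial divisor of Corollary \ref{cor:diagonal} which gives the value one to $s-c$, $z_{1,1}^p$ and the $z_{\lambda,0}$, and the value zero to the other generators. It has $v(z_{\lambda,i})=i/p$ for $i\ge1$, so its center is $x$.
\end{proof}

\begin{prop}\label{prop:lower}
Every divisor $F$ with center $o$ satisfies $a(F)\ge l+1+m_V$.
\end{prop}

\begin{proof}
Grade $P$ by giving $s$ the weight $1$ and $x_{\lambda,i}$ the weight $i$. Then $\delta$ is homogeneous of weight $1$. Put
\[
\rho:=\min\bigl(\{v(s)\}\cup\{v(x_{\lambda,i})/i\mid i\ge1\}\bigr)>0.
\]
A homogeneous polynomial of weight $w$ has value at least $w\rho$. We also have $v(x_{\lambda,0})>0$.

Suppose first that $v(x_{\lambda,i})>i\rho$ for all $\lambda$ and $i$. Then $\rho=v(s)$ is a positive integer and $v(z_{\lambda,i})>i\rho$. In particular $v(z_{\lambda,0})\ge1$. By (\ref{eq:toric}) with $c=0$ and Lemma \ref{lem:yasuda},
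\[
a(F)\ge l+(D_V-p+2)\rho\ge l+D_V-p+2\ge l+1+m_V.
\]

In the remaining case, there are a block $\mu$ and an index $m\ge1$ with $v(x_{\mu,m})=m\rho$. We take $m$ minimal for this block and put $y:=x_{\mu,m-1}$. Since $\delta y=x_{\mu,m}+(m-1)sy$, we have
\[
v(y)>(m-1)\rho,\qquad v(\delta y)=m\rho.
\]
The ring $B:=P[1/\delta y]$ is graded, and $\partial=\delta/\delta y$ is a derivation of $B$ of weight $1-m$. For a homogeneous element $g\in B$ of weight $w$,
\begin{equation}\label{eq:weight}
v(g)\ge w\rho,\quad\text{with strict inequality if }g\in yB.
\end{equation}

Consider the tuple consisting of $y$, $s$ and the $x_{\lambda,i}^\natural$ with $(\lambda,i)\ne(\mu,m-1)$. The element $x_{\lambda,i}^\natural$ is homogeneous of weight $i$, so the Jacobian $J\in B$ of this tuple is homogeneous of weight zero. By Lemma \ref{lem:taylor}, $J\equiv\pm1\pmod{yB}$. Thus $v(J)=0$ by (\ref{eq:weight}), and the tuple is a frame. The same lemma and (\ref{eq:weight}) give
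\[
v(x_{\lambda,i}^\natural)\ge i\rho,\qquad v(x_{\lambda,0}^\natural)>0,\qquad v(x_{\mu,m}^\natural)=m\rho .
\]
All these values are integers, because the functions lie in $L$. In particular $m\rho\in\ZZ$.

Let $e\ge0$ and $0\le j\le p-1$ be the integers with
\[
e+\frac jp<\rho\le e+\frac{j+1}p,
\]
and put $b_i:=ie+\lfloor ij/p\rfloor+1$. By integrality,
\begin{equation}\label{eq:rounding}
v(x_{\lambda,i}^\natural)\ge b_i,\qquad v(s)\ge e+1,\qquad m\rho\ge b_m\ge b_{m-1}+e.
\end{equation}
The number $p\,v(y)-pm\rho$ is also an integer. It is greater than $-p\rho\ge-(pe+j+1)$, and so it is at least $-pe-j$. Hence
\begin{equation}\label{eq:yterm}
p\,v(y)-(p-1)v(\delta y)\ge m\rho-pe-j\ge b_{m-1}+e-pe-j.
\end{equation}
We insert (\ref{eq:rounding}) and (\ref{eq:yterm}) in (\ref{eq:estimate}). The term $b_{m-1}$ stands in for the omitted coordinate $y$, and we obtain
\begin{align*}
a(F)&\ge\sum_{\lambda}\sum_{i=0}^{d_\lambda-1}b_i+(e+1)+e-pe-j\\
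&=d+1+\sht_V(j)-j+e(D_V-p+2)\\
&\ge d+1+\sht_V(j)-j.
\end{align*}
For $j\ge1$, the last expression is at least $l+1+m_V$ by the definition of $m_V$. For $j=0$ it equals $d+1$, which is larger than its value $d$ at $j=1$.
\end{proof}

The divisors in the next proposition are analogues of the twisted arcs with ramification jump $j$ in \cite{Yas14,TY18}.

\begin{prop}\label{prop:upper}
For $1\le j\le p-1$, there is a divisor $F$ with center $o$ such that $a(F)\le d+1+\sht_V(j)-j$.
\end{prop}

\begin{proof}
Let $\tau$ and $u_{\lambda,i}$, for $(\lambda,i)\ne(1,0)$, be new variables, and put $u_{1,0}:=0$. Let $\tilde K:=k(s,\tau,u)$ and $\tilde\delta:=(1+s\tau)\partial/\partial\tau$. The kernel of $\tilde\delta$ is $\tilde L=k(s,\tau^p,u)$. Map $P$ to $\tilde K$ by
\begin{equation}\label{eq:param}
x_{\lambda,i}=(1+s\tau)^i\sum_{r=0}^{d_\lambda-1-i}\frac{\tau^r}{r!}\,u_{\lambda,i+r}.
\end{equation}
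Differentiating shows that this map carries $\delta$ to $\tilde\delta$.

Write (\ref{eq:linear}) as $\delta x=Ax$ and (\ref{eq:param}) as $x=Mu$, with $d\times d$ matrices $A$ and $M$. The matrix $M$ is triangular with determinant $(1+s\tau)^{D_V}$. It has degree less than $p$ in $\tau$, equals the identity at $\tau=0$, and satisfies $(1+s\tau)\,\partial M/\partial\tau=AM$. Comparing coefficients of powers of $\tau$ shows that $M$ is a polynomial in $A$, so it commutes with $A$. Consequently
\[
dx\equiv M\Bigl(du+\frac{Au}{1+s\tau}\,d\tau\Bigr)\pmod{ds}.
\]
The entry of $Au$ in position $(1,0)$ is $u_{1,1}$, and we get
\[
\omega=\pm(1+s\tau)^{D_V-1}u_{1,1}\,d\tau\wedge ds\wedge\bigwedge_{(\lambda,i)\ne(1,0)}du_{\lambda,i}.
\]
This is nonzero, so (\ref{eq:param}) makes $\tilde K$ a finite separable extension of $K$. A frame for $K$ is then a frame for $\tilde K$. It follows that $\tilde L/L$ is separable and that $K$ and $\tilde K$ have the same form $\Theta$. Computing it in the frame $(\tau;s,u)$, we find
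\[
\Theta=\pm(1+s\tau)^{D_V-p}\,u_{1,1}\,d(\tau^p)\wedge ds\wedge\bigwedge_{(\lambda,i)\ne(1,0)}du_{\lambda,i}.
\]

Let $\tilde F$ be the monomial divisor of $\tilde L$ whose valuation $\tilde v$ satisfies
\[
\tilde v(\tau^p)=-j,\qquad\tilde v(s)=1,\qquad\tilde v(u_{\lambda,i})=\lfloor ij/p\rfloor+1.
\]
Then $\tilde v(1+s\tau)=0$, and every term of (\ref{eq:param}) has positive value. Since $\tilde v(s)=1$, the restriction of $\tilde v$ to $L$ is $\ord_F$ for a divisor $F$ with center $o$. An $n$-form with at most a simple pole along $F$ has at most a simple pole along $\tilde F$, because logarithmic forms pull back to logarithmic forms. So (\ref{eq:order}) gives
\[
a(F)\le1+\ord_{\tilde F}\Theta=\tilde v(u_{1,1})-j+1+\sum_{(\lambda,i)\ne(1,0)}\bigl(\lfloor ij/p\rfloor+1\bigr).
\]
As $\tilde v(u_{1,1})=1$, the right side equals $d+1+\sht_V(j)-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
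The first assertion is part of Proposition \ref{prop:estimate}. The two values of $\mld_x(X)$ are given by Lemma \ref{lem:general} and by Propositions \ref{prop:lower} and \ref{prop:upper}. Their difference is $m_V-D_V/p$, which is at least $D_V/p-1$ by Lemma \ref{lem:yasuda}. If $D_V>p$, both values are greater than $l+2=1+\dim\Sigma$, and $X$ is terminal by Lemma \ref{lem:terminal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
The functions $z_i:=y_i/(s-y_i)$ generate $K$ over $k(s)$ and satisfy $\delta z_i=sz_i$. Hence $\delta^p=s^{p-1}\delta$. The codimension of $\Sigma$ is $r\ge2$, so Proposition \ref{prop:estimate} applies. In Corollary \ref{cor:diagonal} we have $G=\pm\prod y_i(s-y_i)/s$, and thus
\begin{equation}\label{eq:toric2}
a(F)\ge\sum_{i=1}^rv\Bigl(\frac{y_i(s-y_i)}{s}\Bigr)+v(s-c)-(p-1)v(s).
\end{equation}
Suppose that the center of $F$ is a closed point $x\in\Sigma$ with $s(x)=c\ne0$. Each term of the sum is positive, hence at least $1/p$, and $a(F)\ge1+r/p$. If $x\in C$, equality holds for the monomial divisor with $v(s-c)=v(z_1^p)=1$ and $v(z_i/z_1)=0$.

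Now let $F$ have center $o$. After renumbering, we may assume that $\rho:=v(y_1)$ is the least of the $v(y_i)$. If $\rho\ge v(s)$, then (\ref{eq:toric2}) with $c=0$ gives
\[
a(F)\ge(r+2-p)v(s)\ge r+2-p\ge\frac{2r}p,
\]
where the last inequality says that $(r-p)(p-2)\ge0$.

Suppose then that $\rho<v(s)$, so that $v(s-y_1)=\rho$ and $v(\delta y_1)=2\rho$. For $i\ge2$, put
\[
f_i:=\frac{y_i-y_1}{y_i(s-y_1)},\qquad\text{so that}\qquad\frac{\partial f_i}{\partial y_i}=\frac{y_1}{y_i^2(s-y_1)}.
\]
Applying $g\mapsto\delta g/g$ to $y_i-y_1$, $y_i$ and $s-y_1$ gives $s-y_i-y_1$, $s-y_i$ and $-y_1$ respectively. Hence $f_i\in L$. The tuple $(y_1;s,f_2,\dots,f_r)$ is a frame with Jacobian $\pm\prod\partial f_i/\partial y_i$, and (\ref{eq:estimate}) reads
\begin{equation}\label{eq:quadest}
a(F)\ge(2-p)\rho+v(s)+\sum_{i=2}^r\beta_i,\qquad\beta_i:=v(y_i)+v(y_i-y_1)-\rho\ge\rho.
\end{equation}
If $\rho$ is an integer, this gives $a(F)\ge(r+1-p)\rho+v(s)\ge r+2-p\ge2r/p$. If $\rho$ is not an integer, then $\beta_i\ne\rho$, since $\beta_i=\rho$ would force $v(f_i)=-\rho$. So $\beta_i\ge\rho+1/p$. Using $\rho\ge1/p$, we obtain
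\[
a(F)\ge\frac{r+1-p}p+1+\frac{r-1}p=\frac{2r}p.
\]

Each $f_i$ is a fractional linear function of $y_i$, so $L=k(y_1^p,s,f_2,\dots,f_r)$. Take the monomial divisor with $v(y_1^p)=v(s)=1$ and $v(f_i)=0$. From $1-y_1/y_i=f_i(s-y_1)$ we see that $v(y_i)=1/p$ and $v(y_i-y_1)=2/p$. Its center is therefore $o$, and equality in (\ref{eq:quadest}) gives $a(F)=2r/p$.

Finally, if $r>p$, then $\mld_x(Q_r)\ge1+r/p>2$ at all closed points of the curve $\Sigma$. So $Q_r$ is terminal by Lemma \ref{lem:terminal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $p=2,3$, the hypothesis means that $n-1>p$, and we take $Q_{n-1}$. For $p\ge5$, let $d_1$ be the least positive integer with $d_1(d_1-1)>2p$. Then $d_1\le p$ and $d_1\le n-1$. We take $X_V$ for $V=(d_1,1,\dots,1)$ with $d=n-1$, which has $D_V>p$. In both cases, the minimal log discrepancy is constant on the $s$-axis away from $o$ and is strictly larger at $o$.
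\end{proof}

\section{Proof of Theorem \ref{thm:mixed}}\label{sec:mixed}

In this section we compute on an explicit resolution. Canonical sheaves are taken relative to $\ZZ[\zeta]$, and log discrepancies are defined as before. We use that a divisor over a regular scheme has log discrepancy at least one, and at least two if it is exceptional \cite[Corollary 2.11]{Kol13}.

Put $\varpi:=\zeta-1$. Let $Y$ be the affine space in the theorem and $\Sigma=\{y_1=\dots=y_r=0\}$. The action is free outside $\Sigma$. So $X$ is regular outside the image of $\Sigma$, and $Y\to X$ is \'etale in codimension one. The standard relative volume form $\omega$ of $Y$ satisfies $g^*\omega=\zeta^r\omega$, and hence $\omega^{\otimes p}$ generates $\cO_X(pK_X)$. Let $Y'$ be the blowup of $Y$ along $\Sigma$ and put $X':=Y'/\langle g\rangle$. The morphism $X'\to X$ is proper and birational.

\begin{lem}\label{lem:chart}
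The scheme $X'$ is covered by affine spaces over $\ZZ[\zeta]$. Each has two coordinates $T,N$ such that the exceptional divisor $E$ is defined by
\[
h=T^p-(-\varpi)^pN.
\]
Moreover $K_{X'/X}=(r/p-1)E$.
\end{lem}

\begin{proof}
By symmetry we consider the chart of $Y'$ on which $y:=y_1$ defines the exceptional divisor. Its coordinates are $x:=x_1$, $y$, and the $g$-invariant functions $y_i/y$ and $x_i-(y_i/y)x$ for $i\ge2$. Put
\[
T:=y-\varpi x,\qquad N:=\prod_{i=0}^{p-1}g^i(x).
\]
Both are invariant, and $g(x)=\zeta x+T$. So $N$ is a polynomial in $x$ of degree $p$ over $\ZZ[\zeta][T]$, with leading coefficient $\pm1$. The ring $\ZZ[\zeta][x,y]$ is then free of rank $p$ over the normal ring $\ZZ[\zeta][T,N]$, which must be the ring of invariants. This proves that the quotient of the chart is an affine space. From $\varpi g^i(x)=\zeta^iy-T$ we get $y^p=h$. The polynomial $h$ is irreducible and so defines $E$.

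With $T$ held fixed, we have
\[
\frac{\partial N}{\partial x}=\pm\prod_{i=1}^{p-1}\bigl(x-g^i(x)\bigr)=\pm y^{p-1}\prod_{i=1}^{p-1}(1+\zeta+\dots+\zeta^{i-1}),
\]
which is a unit times $y^{p-1}$. The blowup contributes the factor $y^{r-1}$ to $\omega$. Therefore $\omega$ is a unit times $y^{r-p}$ times the volume form of the chart of $X'$. Taking $p$-th powers gives $pK_{X'/X}=(r-p)E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $F$ be a divisor over $X$, and choose a chart of Lemma \ref{lem:chart} that meets its center on $X'$. Then
\[
a_X(F)=a_{X'}(F)+\Bigl(\frac rp-1\Bigr)\ord_Fh.
\]
If the center of $F$ on $X$ lies in the image of $\Sigma$, then $\ord_Fh\ge1$ and $a_X(F)\ge r/p>1$, with equality for $F=E$. So $X$ is terminal and $\mld_\eta(X)=r/p$.

Suppose that $F$ has center $\overline{\{\xi\}}$. Then $\varpi$ and $h$ have positive order along $F$, and so does $T$. It follows that $F$ is exceptional over $X'$ and that $\ord_Fh\ge p$. Hence $a_X(F)\ge2+(r-p)$. The locus $\{\varpi=T=0\}$ is the reduced fiber of $E$ in characteristic $p$, so it dominates $\overline{\{\xi\}}$. Its blowup gives a divisor with $a_{X'}=2$ along which $h$ has order $p$. Thus $\mld_\xi(X)=r-p+2$, which exceeds $r/p+1$ by $(r-p)(1-1/p)>0$.
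\end{proof}

\begin{rem}
Conjecture \ref{conj:lsc} fails even when $K_X$ is Cartier. In the frame of Corollary \ref{cor:diagonal}, the form $\Theta$ on $X_V$ is $G=\pm\prod z_{\lambda,i}$ times a form defined over $L$, and $\delta G=D_V\,sG$. If $p$ divides $D_V$, then $\Theta$ is defined over $L$ and generates $\cO(K_{X_V})$. So any $V$ with $D_V=2p$ gives such an example.

All the varieties in Theorems \ref{thm:linear} and \ref{thm:quadratic} have the computed values of $\mld_x$ below their dimension, and that dimension grows with $p$. We do not know whether Shokurov's bound $\mld_x(X)\le\dim X$ holds in positive characteristic, nor whether Conjecture \ref{conj:lsc} holds when $p$ is large compared with $\dim X$.
\end{rem}

\end{document}
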